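\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tW}{\widetilde W}
\newcommand{\tU}{\widetilde U}
\newcommand{\ind}{\mathrm{ind}}
\begin{document}

\title{Exact field angular momentum of a parton wake in an unstable chiral QCD plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quark-gluon plasma with chiral chemical potential $\mu_5$, the color field of a moving parton carries angular momentum $L_z$ about the direction of motion. So far $L_z$ has been estimated numerically, from a stationary wake cut off at the Debye mass $m_D$. We compute it in hard-thermal-loop linear response, with no cutoff and to all orders in $\epsilon=\kappa/m_D$, where $\kappa\propto\mu_5$ is the chiral magnetic conductivity. Since the plasma is unstable at every $\mu_5\neq0$, we solve an initial-value problem. We prove that for $|\epsilon|\le1/5$ and parton speeds $3\epsilon^2\le v<1$, $L_z(t)$ converges although the field energy grows exponentially. The limit is a single integral of elementary functions. Its leading term is $-\alpha_sC_R\,\epsilon F(v)$, and we prove that $F$ is positive, increasing and bounded. For the parameters used previously, $|L_z|$ is about nine times the earlier estimate, and it reaches $10^{-2}\hbar$ for a fast gluon. The plasma receives exactly $-L_z$, so the transfer saturates with path length. We also show that $L_z$ vanishes in any medium with a local permittivity, and we obtain its leading term in a collision-dominated plasma.
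\end{abstract}
\maketitle

\section{Introduction.}

A color charge crossing the quark-gluon plasma is followed by a wake of induced charge, current and field, which can be calculated from the hard-thermal-loop (HTL) self-energy~\cite{thoma,ruppert,chakraborty}. If right- and left-handed quarks have different chemical potentials, the self-energy has a parity-odd part~\cite{son,akamatsu,manuel}. Its effect on collisional energy loss was studied in Refs.~\cite{carignano,ghosh}. In a medium with constant Ohmic and chiral magnetic conductivities, a moving charge is known to generate an azimuthal electric field and a poloidal magnetic field~\cite{tuchin,li}.

Jamal~\cite{jamal} recently observed that such fields give the wake an angular momentum $L_z$ that is odd in $\mu_5=\mu_R-\mu_L$. He evaluated it numerically for a stationary wake, keeping momenta below $m_D$, and found $10^{-4}$--$10^{-3}\hbar$ per parton. To our knowledge this is the only calculation of $L_z$.

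That estimate leaves three things to be settled. First, the cutoff lies at the very scale that dominates the integral. Second, the parity-odd form factor written in Ref.~\cite{jamal} differs at nonzero frequency from the one derived in chiral kinetic theory. Third, Ref.~\cite{jamal} takes the plasma to be below the onset of the chiral plasma instability, but this instability has no threshold~\cite{akamatsu}. It is therefore not evident that $L_z$ has a stationary value at all. In the energy-loss problem the same difficulty has been met by restricting to early times~\cite{carignano} or, for the Weibel instability, by solving an initial-value problem~\cite{carrington}.

In this work we solve the initial-value problem, prove that $L_z(t)$ has a limit, and evaluate the limit exactly. The result is Eq.~\eqref{eq:main}. We use two established ideas. One is that field angular momentum can be written in terms of charges and the vector potential~\cite{trammel,cohen}. The other is the distinction between absolute and convective instability~\cite{briggs}. A related interference among unstable modes has been reported for Maxwell--Chern--Simons theory without a plasma~\cite{split}. We set $\hbar=c=k_B=1$ and write $m\equiv m_D$.

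\section{Framework}

\subsection{Chiral response.}

As in Ref.~\cite{jamal}, the parton is a classical charge with constant velocity $\mathbf v=v\hat{\mathbf z}$, the Yang--Mills equations are linearized, and $\mu_5$ is constant. Each color component is then an Abelian problem with charge $Q$. The color sum gives $Q^2\to g^2C_R=4\pi\alpha_sC_R$, where $C_R$ is the Casimir of the parton.

With $x=\omega/k$, define
\be
W(x)=1-x\artanh x+\frac{i\pi x}{2},\qquad
U(x)=\frac12\Big[\frac1{1-x^2}-W(x)\Big].
\label{eq:WU}
\ee
For $\im x>0$, $W$ is the usual retarded function $1-\frac x2\ln\frac{x+1}{x-1}$. Differentiation gives
\be
xW'(x)=-2U(x).
\label{eq:Wprime}
\ee
The longitudinal permittivity and the two transverse form factors are~\cite{son,akamatsu}
\be
\varepsilon_L=1+\frac{m^2W}{k^2},\qquad
\Pi_T=m^2(1-x^2)U,\qquad
\Pi_A=\kappa k(1-x^2)W.
\label{eq:Pi}
\ee
Here $\kappa=N_fg^2\mu_5/(8\pi^2)$ is the static chiral magnetic conductivity.\footnote{Our $\Pi_A$ is Eq.~(12c) of Ref.~\cite{akamatsu} with $e^2\to N_fg^2/2$. Its frequency dependence also agrees with Eq.~(29) of Ref.~\cite{carignano}. Equation~(7) of Ref.~\cite{jamal} has the same prefactor for $N_f=2$, but has $1-x^2W$ in place of $(1-x^2)W$.}
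A transverse mode of helicity $h=\pm1$, defined by $i\mathbf k\times\mathbf A_h=hk\mathbf A_h$, obeys $D_h\mathbf A_h=\mathbf j_h$ with
\be
D_h(\omega,k)=(1-x^2)\big[k^2+m^2U-h\kappa kW\big].
\label{eq:Dh}
\ee
Reversing $\kappa$ exchanges the two helicities, so we take $\kappa>0$ in all derivations. The strength of the imbalance is measured by
\be
\epsilon=\kappa/m .
\ee

At zero frequency $D_+D_-=k^2(k^2-\kappa^2)$, which is negative for $k<\kappa$. The stability condition $\re(D_+D_-)>0$ stated in Ref.~\cite{jamal} therefore fails for every $\mu_5\ne0$. For each $k<\kappa$, $D_+$ has a zero at $\omega=i\gamma(k)$ with $\gamma>0$. This is the chiral plasma instability~\cite{akamatsu}. There are no other growing modes (Appendix~\ref{app:zeros}).

\subsection{Wake fields.}

In an isotropic plasma the longitudinal and transverse sectors evolve independently, so their initial data can be chosen separately. At $t=0$ we take the parton to carry its stationary screening cloud, and we take the transverse fields and the transverse perturbation of the plasma to vanish. The total charge density is then
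\be
\varrho(\mathbf k,t)=\frac{Q\,e^{-ik_zvt}}{\varepsilon_L(k_zv,k)}
\label{eq:rho}
\ee
at all times, while the magnetic field builds up from zero.

Let $g_h(t,k)$ be the retarded Green function, obtained by inverting $1/D_h$ along a contour above all its singularities. The helicity components of $\mathbf v$ are $\frac12(\mathbf v_T+ih\,\hat{\mathbf k}\times\mathbf v)$, where $\mathbf v_T$ is the part of $\mathbf v$ perpendicular to $\mathbf k$. Only the second term produces an azimuthal vector potential. That potential is $\nabla\times(\mathbf v\chi)$, with
\be
\chi(\mathbf k,t)=\frac{Q}{2k}\int_0^td\tau\,\big[g_+(\tau,k)-g_-(\tau,k)\big]e^{-ik_zv(t-\tau)} .
\label{eq:chi}
\ee
In cylindrical coordinates $(\rho,\phi,z)$, the handed fields all follow from the flux function $\psi=\rho A_\phi=-v\rho\,\partial_\rho\chi$:
\be
B_\rho=-\frac{\partial_z\psi}{\rho},\qquad B_z=\frac{\partial_\rho\psi}{\rho},\qquad E_\phi=-\frac{\partial_t\psi}{\rho}.
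\label{eq:psi}
\ee
The function $\psi$ vanishes on the axis. It also vanishes outside the sphere $r=t$, because $\mathbf B$ is the same as for a charge at rest that is set in motion at $t=0$.

\section{Results}

\subsection{Angular momentum and the screening cloud.}

We study the same quantity as Ref.~\cite{jamal},
\be
L_z=\int d^3r\,[\mathbf r\times(\mathbf E\times\mathbf B)]_z=\int d^3r\,\rho\,(E_zB_\rho-E_\rho B_z).
\ee
By Eq.~\eqref{eq:psi} the integrand equals $-\mathbf E\cdot\nabla\psi$. We integrate by parts and use Gauss's law. There is no surface term, and the point charge drops out because it lies on the axis. Hence
\be
L_z(t)=\int d^3r\,\varrho_\ind\,\psi .
\label{eq:identity}
\ee
This is the axisymmetric form of the classical relation of Refs.~\cite{trammel,cohen}. It says that $2\pi L_z$ is the induced charge weighted by the magnetic flux it encircles. Two consequences follow directly.

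\textit{Spatial dispersion is necessary.} If $\varepsilon_L$ depends only on $\omega$, the induced charge stays on the trajectory, where $\psi=0$. Thus $L_z=0$ in the constant-conductivity media of Refs.~\cite{tuchin,li}, even though their wakes contain all the fields of Eq.~\eqref{eq:psi}.

\textit{The plasma receives $-L_z$.} The Lorentz torque density on the plasma is
\be
\rho\,[\varrho_\ind E_\phi+(\mathbf j_\ind\times\mathbf B)_\phi]=-\varrho_\ind\,\partial_t\psi-\mathbf j_\ind\cdot\nabla\psi .
\ee
By the continuity equation its volume integral is $-dL_z/dt$. The parton feels no torque about its own axis. The field and the plasma therefore acquire equal and opposite angular momenta, and the net torque vanishes once $L_z$ is constant. The transfer to the medium discussed in Ref.~\cite{jamal} thus has the sign opposite to $L_z$, and it does not accumulate along the path.

\subsection{The late-time limit.}

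In momentum space Eq.~\eqref{eq:identity} reads
\be
L_z=-v\int\frac{d^3k}{(2\pi)^3}\,\chi(\mathbf k,t)\,k_\perp\frac{\partial\varrho^*(\mathbf k,t)}{\partial k_\perp},
\label{eq:Lk}
\ee
with the derivative taken at fixed $k_z$. In terms of $k$ and $x=vk_z/k$,
\be
k_\perp\partial_{k_\perp}=(1-x^2/v^2)(k\partial_k-x\partial_x).
\ee
Let $\tW(x)=W(x)-i\pi x$ and $\tU(x)=U(x)+i\pi x/2$. These are the analytic functions that equal $W^*$ and $U^*$ for $-1<x<1$, and they also obey Eq.~\eqref{eq:Wprime}. Therefore
\be
k_\perp\frac{\partial}{\partial k_\perp}\frac1{\varepsilon_L^*}
=K(k,x)\equiv\Big(1-\frac{x^2}{v^2}\Big)\frac{2m^2k^2(\tW-\tU)}{(k^2+m^2\tW)^2}.
\label{eq:K}
\ee
Inserting Eqs.~\eqref{eq:rho} and \eqref{eq:chi} into Eq.~\eqref{eq:Lk} gives $L_z(0)=0$ and
\be
\frac{dL_z}{dt}=-\frac{\alpha_sC_R}{2\pi}\int_0^\infty dk\,k\,[g_+(t,k)-g_-(t,k)]\,H(t,k),
\qquad H(t,k)=\int_{-v}^vdx\,K(k,x)\,e^{ikxt}.
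\label{eq:rate}
\ee

For $k<\kappa$ the function $g_+$ contains a term $Z(k)e^{\gamma(k)t}$, so the field energy grows exponentially. The angular momentum does not, as our main result shows.

\medskip
\noindent\textbf{Main result.} \textit{Let $|\epsilon|\le1/5$ and $3\epsilon^2\le v<1$. Then $L_z(t)=L_z^\infty+O(1/t)$ as $t\to\infty$, with}
\be
\boxed{\;L_z^\infty=-\frac{\alpha_sC_R\,\epsilon}{2}\int_{\mathcal C}dx\,
\frac{1-x^2/v^2}{1-x^2}\;
\frac{W\,(\tW-\tU)\,(as+U)}{s\,(\tW+U+2as)^2}\;}
\label{eq:main}
\ee
\textit{where $a=\tW^{1/2}$ and $s=(U-\epsilon^2W^2/4)^{1/2}$ have positive real parts, and $\mathcal C$ is the semicircle $|x|=v$, $\im x\ge0$, running from $-v$ to $v$.}
\medskip

The proof has two parts. Appendix~\ref{app:limit} shows that the rate \eqref{eq:rate} is $O(t^{-2})$ and that its time integral is
\be
L_z^\infty=-\frac{\alpha_sC_R}{2\pi}\int_0^\infty dk\,k\int_{\mathcal C}dx\,K(k,x)\Big[\frac1{D_+(kx,k)}-\frac1{D_-(kx,k)}\Big].
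\label{eq:double}
\ee
Appendix~\ref{app:kint} then performs the $k$ integral. Its integrand falls as $k^{-4}$, so no cutoff is needed.

The physical reason for convergence is that the unstable field spreads at a speed of order $\epsilon^2$. A faster parton leaves it behind and takes the screening cloud along, so the overlap \eqref{eq:identity} stays finite. In the language of Ref.~\cite{briggs}, the instability is convective in the parton frame.

A stationary wake built from real momenta, as in Ref.~\cite{jamal}, corresponds to replacing $\mathcal C$ by the segment $[-v,v]$. That segment passes on the wrong side of the pole at $x=i\gamma/k$. The residue of the pole gives
\be
L_z^\infty-L_z^{\rm segment}=-\alpha_sC_R\int_0^\kappa dk\,Z\,K(k,i\gamma/k)
=-\frac2\pi\alpha_sC_R\,\epsilon^4\,[1+O(\epsilon^2)]
\label{eq:residue}
\ee
at fixed $v$. In the last step we used $Z\simeq4k/(\pi m^2)$ from Eq.~\eqref{eq:rouche} and $K\simeq2k^2/m^2$. The real-momentum prescription is therefore correct through order $\epsilon^3$. Beyond that order it produces a spurious term proportional to $\epsilon^3|\epsilon|$, whereas Eq.~\eqref{eq:main} is analytic at $\epsilon=0$.

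\subsection{Sign and size.}

At leading order $s=U^{1/2}$, and the last factor in Eq.~\eqref{eq:main} becomes $W(\tW-\tU)/(a+s)^3$. This is analytic inside the half disk, so $\mathcal C$ can be lowered to the real axis. Using $\tW-\tU=\frac12[3W^*-(1-x^2)^{-1}]$ there, we find at fixed $v$
\be
L_z^\infty=-\alpha_sC_R\big[\epsilon F(v)+O(\epsilon^3)\big],\qquad
F(v)=\int_0^vdx\Big(1-\frac{x^2}{v^2}\Big)f(x),
\label{eq:F}
\ee
\be
f(x)=\frac1{2(1-x^2)}\,\re\frac{3|W|^2-W/(1-x^2)}{\big(\sqrt{W^*}+\sqrt U\,\big)^3}.
\label{eq:f}
\ee
At weak coupling $L_z^\infty$ is thus of order $g^3\mu_5/T$.

Appendix~\ref{app:sign} proves that $f(x)>0$ for $0<x<1$. It follows that $F>0$ and $F'(v)=2v^{-3}\int_0^vx^2f\,dx>0$. The leading angular momentum is antiparallel to $\mathbf v$ for $\mu_5>0$, and its magnitude increases with speed. Ref.~\cite{jamal} observed both properties numerically, and they are now established at every speed. As $x\to1$, $f\sim\sqrt2\,\artanh x/\sqrt{1-x^2}$, so $F(1)$ is finite. There is no enhancement by the Lorentz factor.

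For small $x$, $U\simeq-i\pi x/4$ and $f=1-3\sqrt{\pi x/8}+O(x^{3/2})$. Hence
\be
F(v)=\frac23v-\frac{2\sqrt{2\pi}}7\,v^{3/2}+O(v^{5/2}).
\label{eq:slow}
\ee
The first term can be checked independently in position space. A slow parton has the Debye cloud $\varrho_\ind=-Qm^2e^{-mr}/(4\pi r)$. Its Biot--Savart field drives a current $\kappa\mathbf B$, whose flux function is $\psi=Qv\kappa\rho^2/(8\pi r)$. Equation~\eqref{eq:identity} then gives $L_z=-Q^2\kappa v/(6\pi m)=-\frac23\alpha_sC_R\,\epsilon v$, in agreement with Eq.~\eqref{eq:slow}.

A short quadrature, done by hand in Appendix~\ref{app:values}, gives
\be
F(0.55)\simeq0.14,\qquad F(1)\simeq0.26 .
\ee
For comparison we adopt the parameters and the Debye mass of Ref.~\cite{jamal}: $\alpha_s=0.3$, $T=0.3$~GeV, $N_c=3$ and $N_f=2$. Then $m=0.685$~GeV at $\mu_5=0.3$~GeV, and $m=0.707$~GeV at $\mu_5=0.5$~GeV. The speed condition of the main result is met for $v\ge0.014$ in both cases.

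\begin{table}[h]
\caption{Field angular momentum in units of $10^{-3}\hbar$, from the leading term of Eq.~\eqref{eq:F}.}
\label{tab:L}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\mu_5$ (GeV)&$\epsilon$&parton&Ref.~\cite{jamal}, $v=0.55$&this work, $v=0.55$&this work, $v\to1$\\ \hline
0.3&0.0418&quark&$-0.25$&$-2.3$&$-4.3$\\
0.3&0.0418&gluon&$-0.57$&$-5.2$&$-9.7$\\
0.5&0.0675&quark&$-0.42$&$-3.8$&$-6.9$\\
0.5&0.0675&gluon&$-0.94$&$-8.5$&$-16$
\end{tabular}
\end{ruledtabular}
\end{table}

The values in Table~\ref{tab:L} exceed the earlier ones by a factor of about nine. The two calculations differ in the cutoff and in $\Pi_A$. We have not repeated the numerical work of Ref.~\cite{jamal}, so we do not apportion the factor between them. The instability is not responsible, since Eq.~\eqref{eq:residue} is far too small.

\subsection{A collision-dominated plasma.}

Equation~\eqref{eq:Lk} does not depend on the HTL form of the response. As the opposite extreme, consider
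\be
\mathbf j_\ind=\sigma\mathbf E-D_c\nabla\varrho_\ind+\kappa\mathbf B,
\ee
with conductivity $\sigma$, diffusion constant $D_c$ and $m^2=\sigma/D_c$. Here we treat only the stationary wake, at first order in $\kappa$. On the shell $\omega=vk_z$,
\be
\frac1{\varepsilon_L^*}=1-\frac{m^2}{k^2+m^2+i\omega/D_c},\qquad
\chi=\frac{Q\kappa\,e^{-i\omega t}}{(k^2-\omega^2-i\sigma\omega)^2}.
\ee
The resulting integral is done in Appendix~\ref{app:kint}. It gives $L_z=-\alpha_sC_R\,\epsilon F_c$, where
\be
F_c=4v\int_0^1d\xi\,\frac{\xi(1-\xi)\,A}{\big\{4A\xi+v^2[\xi/d-(1-\xi)d]^2\big\}^{3/2}},
\qquad A=1-(1-\xi)v^2,\quad d=mD_c .
\label{eq:Fc}
\ee
The integrand is positive, and $F_c\simeq2v/3$ at small $v$ for every $d$. Both the sign of $L_z$ and its low-speed slope are the same as in the collisionless plasma.

\section{Summary and outlook.}

We have obtained the field angular momentum of a parton wake in a chiral plasma exactly within HTL linear response. It is determined by the overlap of the screening cloud with the poloidal magnetic flux, and it needs no cutoff. For $|\epsilon|\le1/5$ and $3\epsilon^2\le v<1$ it converges in spite of the chiral plasma instability, and Eq.~\eqref{eq:main} gives the limit to all orders in $\epsilon$. For the parameters of Ref.~\cite{jamal} its size is $10^{-3}$--$10^{-2}\hbar$ per parton. The plasma takes up the opposite amount once, while the wake forms. Because this amount is directed along the parton velocity, it cancels in an isotropic ensemble of partons.

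The result has definite limits. Convergence is proved for a parton that starts with its screening cloud in place, and we have not analyzed the transients of other production processes. Nonlinear color dynamics and the depletion of $\mu_5$ are omitted, and both eventually matter in the growing field left behind the parton. At $\alpha_s=0.3$ the Debye mass is not well separated from the hard scale, so Table~\ref{tab:L} carries the usual uncertainty of an HTL extrapolation. A natural next step is the radial profile of the torque. Its integral vanishes in the steady state, but it may still set inner and outer layers of the plasma rotating in opposite senses.

\appendix

\section{Zeros of the response functions}\label{app:zeros}

\textit{Transverse modes.} We use the representations
\be
W=\int_0^1\frac{\mu^2\,d\mu}{\mu^2-x^2},\qquad
\Xi\equiv1-(1-x^2)W=\int_0^1d\mu\,\frac{(1-\mu^2)x^2}{x^2-\mu^2}.
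\ee
With $M_h=m^2/2+h\kappa k$, Eq.~\eqref{eq:Dh} can be written in two ways,
\be
D_h=k(k-h\kappa)-\omega^2+M_h\Xi,\qquad
\frac{D_h}{1-x^2}=k^2+\frac{m^2}{2(1-x^2)}-M_hW .
\label{eq:two}
\ee
Fix $k>0$ and regard $D_h$ as a function of $\zeta=\omega^2$, cut along $[0,k^2]$.

If $M_h\ge0$, the first form shows that $\im D_h$ and $\im\zeta$ have opposite signs, and that $D_h$ decreases strictly along the real axis outside the cut. Moreover $D_h=k(k-h\kappa)$ at $\zeta=0$, $D_h=m^2/2$ at $\zeta=k^2$, and $D_h\sim-\zeta$ at infinity. There is therefore one simple plasmon zero at $\zeta>k^2$. There is one further zero, at $\zeta=-\gamma^2$, exactly when $h=+$ and $k<\kappa$.

If $M_h<0$, the right side of the second form has an imaginary part with the sign of $\im\zeta$. It is positive for $\zeta<0$, and it increases from $-\infty$ to $k^2$ on $\zeta>k^2$. Only the simple plasmon zero is present.

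On the cut, $\im D_h=-\frac\pi2x(1-x^2)M_h$, and $D_h>0$ if $M_h=0$. So $D_h\neq0$ for $0<|x|<1$. Taking $\kappa=0$, and noting that $2(1-x^2)U=\Xi\ne0$, we also find that $U\notin(-\infty,0]$ for $\im x>0$ and for $0<|x|<1$.

\textit{The kernel $K$.} In the half strip $\im x\ge0$, $|\re x|\le v$, with $x\ne0$,
\be
\im(\tW/x)=\im(1/x)-\im\artanh x-\pi/2\le-\pi/2 .
\ee
Hence $\tW\notin(-\infty,0]$ and $|\tW|\ge\pi|x|/2$. Since also $|\tW|>1/2$ for $|x|\le1/4$, we have
\be
|\tW|\ge\tfrac14(1+|x|)
\label{eq:Wbound}
\ee
throughout the half strip. Thus $K(k,x)$ is analytic there, both for real $k>0$ and for complex $|k|\le m/5$.

\textit{The growth rate at complex momentum.} Put $k=\kappa p$ and $x=iy$. Let $\epsilon\le1/5$, $|p-\frac12|\le\frac12$ and $|y|\le1/20$. The continuation
\be
\Xi=\tfrac\pi2y(1+y^2)-y^2-(1+y^2)\,y\arctan y
\ee
satisfies $|\Xi-\pi y/2|\le2.1|y|^2$. The first form in Eq.~\eqref{eq:two} then gives
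\be
\frac{D_+}{m^2}=\frac\pi4y-\epsilon^2p(1-p)+\mathcal R,\qquad
\mathcal R=\epsilon^2p^2y^2+\frac\pi2\epsilon^2py+\Big(\frac12+\epsilon^2p\Big)\Big(\Xi-\frac\pi2y\Big),
\label{eq:rouche}
\ee
with $|\mathcal R|\le(0.002+0.063+0.057)|y|\le|y|/8$.

On the circle $|y|=1/20$, the first two terms together have modulus at least $\pi/80-1/50$, which exceeds $1/160$. By Rouch\'e's theorem $D_+$ has exactly one zero $y(p)$ inside the circle. It is simple, and hence analytic in $p$ on the closed disk. Since $1/2<\pi/4-1/8$ and $\pi/4+1/8<1$,
\be
\epsilon^2|p(1-p)|\le|y(p)|\le2\epsilon^2|p(1-p)| .
\label{eq:ybound}
\ee
For $0<p<1$ this zero is real and positive, so $\gamma=ky$. Near it $1/D_+\simeq iZ/(\omega-i\gamma)$, where $Z=k/\partial_yD_+$. Both $\gamma$ and $Z$ are analytic on the closed disk. Finally, Eq.~\eqref{eq:ybound} gives $\gamma/k\le\epsilon^2/2<v$ for real $k$, so the unstable pole lies between $\mathcal C$ and the real axis.

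\section{Convergence at late times}\label{app:limit}

The constants implied by $\lesssim$ may depend on $v$, $m$ and $\kappa$, but not on $k$ or $t$. We write $g_h=g_h^s+Ze^{\gamma t}$, where the second term is present only for $h=+$ and $k<\kappa$.

\textit{Step 1: the function $H$.} For $x\in[-v,v]$, $\tW$ stays in a compact set disjoint from $(-\infty,0]$. Hence $K$ and its first two $x$ derivatives are $\lesssim k^2/(k^2+m^2)^2$. Also $K(k,\pm v)=0$. Estimating $H$ directly, and again after two integrations by parts, gives
\be
|H(t,k)|\lesssim\frac{\min(k^2,t^{-2})}{(k^2+m^2)^2}\qquad(k>0).
\label{eq:Hbound}
\ee

\textit{Step 2: the stable part.} By Appendix~\ref{app:zeros} and Cauchy's theorem,
\be
\frac1{D_h}=\int_0^\infty\frac{d\nu(\zeta)}{\zeta-\omega^2}-\frac{2\gamma Z}{\gamma^2+\omega^2},\qquad
g_h^s=\int_0^\infty d\nu(\zeta)\,\frac{\sin\sqrt\zeta\,t}{\sqrt\zeta}-Ze^{-\gamma t}.
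\label{eq:spectral}
\ee
The measure $\nu$ consists of the cut density $\pi^{-1}\im(1/D_h)$ and the plasmon pole. The behavior $D_h\sim-\omega^2$ at infinity gives the sum rule $\int d\nu+2\gamma Z=1$.

For $k\le m$ we have $M_h>0$, so $\nu$ is positive, with mass at most one. Letting $\omega\to i0$ in Eq.~\eqref{eq:spectral} and using the lower bound in Eq.~\eqref{eq:ybound},
\be
\int_0^\infty\frac{d\nu}\zeta=\frac1{k(k-h\kappa)}+\frac{2Z}\gamma\lesssim\frac1{k|k-h\kappa|}.
\ee
The Cauchy--Schwarz inequality then gives $|g_h^s|\lesssim(k|k-h\kappa|)^{-1/2}$.

For $k\ge m$ there is no unstable pole. On the cut, $w=\re W$ satisfies $w\le1$ and $(1-x^2)w^2\le1$. Therefore
\begin{align}
\re D_h&=(1-x^2)(k^2-h\kappa kw)+\tfrac12m^2[1-(1-x^2)w]\nonumber\\
&\ge\tfrac12\big[(1-x^2)k^2+m^2x^2-\kappa^2\big]\ge\tfrac15\big[(1-x^2)k^2+m^2\big].
\end{align}
It follows that $\int_0^1dx/|D_h|\lesssim k^{-2}\ln(2k/m)$. The cut thus contributes $\lesssim k^{-1}\ln(2k/m)$ to $g_h^s$, and its total variation is $\lesssim\ln(2k/m)$. By the sum rule the plasmon weight obeys the latter bound too, and the plasmon frequency exceeds $k$. Hence $|g_h^s|\lesssim k^{-1}\ln(2k/m)$.

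Combining the two ranges with Eq.~\eqref{eq:Hbound},
\be
\int_0^\infty dk\,k\,|g_h^s\,H|\lesssim\min(1,t^{-2}).
\label{eq:stable}
\ee

\textit{Step 3: the unstable part.} For complex $|\lambda|\le1$ define
\be
I_\lambda(t)=\int_0^\kappa dk\,k\,Z(k)\,e^{\lambda\gamma(k)t}H(t,k).
\ee
The physical case is $\lambda=1$. We move the $x$ contour in $H$ onto the vertical sides of the half strip, which gives
\be
H=H_+e^{ikvt}+H_-e^{-ikvt},\qquad
H_\pm=\mp i\int_0^\infty d\xi\,K(k,\pm v+i\xi)\,e^{-k\xi t}.
\ee
On these rays $|1-x^2/v^2|\lesssim\xi(1+\xi)$ and $|\tW-\tU|\lesssim1+\xi$. With Eq.~\eqref{eq:Wbound} this implies $|K|\lesssim|k|^2\xi$ for complex $|k|\le\kappa$. Thus $H_\pm$ is analytic in $k$ in the sector $|\arg k|\le\pi/4$, $0<|k|\le\kappa$, and there
\be
|H_\pm|\lesssim\frac{|k|^2}{(t\,\re k)^2}\lesssim t^{-2}.
\ee

In the term containing $H_\pm$ we deform the $k$ contour to the broken line $0\to\kappa(1\pm i)/2\to\kappa$. This path lies in the sector and in the disk of Appendix~\ref{app:zeros}. On it $|p|\le1$, $|1-p|\le1$ and $\min(|p|,|1-p|)=\sqrt2\,|\im p|$. The upper bound in Eq.~\eqref{eq:ybound} therefore gives
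\be
|\gamma|\le2\epsilon^2\kappa\,|p|^2|1-p|\le2\sqrt2\,\epsilon^2|\im k|\le v\,|\im k| .
\ee
This is the step that uses $v\ge3\epsilon^2$. Consequently $|e^{\lambda\gamma t\pm ikvt}|\le1$ on the path. Since $I_\lambda(t)$ is clearly bounded for $t\le1$,
\be
|I_\lambda(t)|\lesssim\min(1,t^{-2})\qquad\text{uniformly for }|\lambda|\le1 .
\label{eq:unstable}
\ee
Equations~\eqref{eq:stable} and \eqref{eq:unstable} show that $dL_z/dt=O(t^{-2})$. Hence $L_z(t)=L_z^\infty+O(1/t)$.

\textit{Step 4: the value of the limit.} For the stable part, Eq.~\eqref{eq:stable} allows us to integrate over $t$ first, with a factor $e^{-\delta t}$ and $\delta\to0^+$. The Laplace transform of $g_h^s$ is $1/D_h-iZ/(\omega-i\gamma)$, which is analytic for $\im\omega>0$. We move the $x$ contour to $\mathcal C$ and then let $\delta\to0$, obtaining
\be
\int_0^\infty dt\,g_h^sH=\int_{\mathcal C}dx\,K\Big[\frac1{D_h(kx,k)}-\frac{iZ}{kx-i\gamma}\Big].
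\label{eq:sint}
\ee

For the unstable part, first take $-1<\lambda<0$. The time integral is then elementary. Its pole lies below the real $x$ axis, so the contour can again be moved to $\mathcal C$:
\be
\int_0^\infty dt\,I_\lambda(t)=\int_0^\kappa dk\,k\int_{\mathcal C}dx\,K\,\frac{iZ}{kx-i\lambda\gamma}.
\label{eq:uint}
\ee
Both sides are analytic for $|\lambda|<1$ and continuous for $|\lambda|\le1$. For the left side this follows from Eq.~\eqref{eq:unstable}. For the right side it holds because $|x|=v>\gamma/k$ on $\mathcal C$. The equality therefore extends to $\lambda=1$.

At $\lambda=1$, Eq.~\eqref{eq:uint} cancels the subtraction in Eq.~\eqref{eq:sint}. What remains is Eq.~\eqref{eq:double}.

\section{Momentum integrals}\label{app:kint}

\textit{Collisionless plasma.} No denominator in Eq.~\eqref{eq:double} vanishes for $x\in\mathcal C$ and $k\ge0$, and the double integral converges absolutely. Measuring $k$ in units of $m$ and integrating over it first,
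\be
L_z^\infty=-\frac{2\alpha_sC_R\,\epsilon}\pi\int_{\mathcal C}dx\,\frac{1-x^2/v^2}{1-x^2}\,W(\tW-\tU)\,J,\qquad
J=\int_0^\infty\frac{k^4\,dk}{(k^2+a^2)^2\,[(k^2+U)^2-\epsilon^2W^2k^2]}.
\label{eq:J}
\ee
The square bracket has no real zeros, so it factors as $(k^2+b_1^2)(k^2+b_2^2)$ with $\re b_j>0$. Comparing coefficients gives $b_1^2+b_2^2=2U-\epsilon^2W^2$ and $b_1b_2=\pm U$. The sign is positive at $\epsilon=0$. It stays positive by continuity, because no zero reaches the real axis as $\epsilon$ grows to its given value. Hence $b_1b_2=U$ and $b_1+b_2=2s$.

By residues,
\be
\int_0^\infty\frac{k^2\,dk}{(k^2+a^2)(k^2+b_1^2)(k^2+b_2^2)}
=\frac\pi{2(b_1+b_2)(a+b_1)(a+b_2)}=\frac\pi{4sP},\qquad P=a^2+2as+U .
\ee
Since $k^2/(k^2+a^2)^2=\partial_{a^2}[a^2/(k^2+a^2)]$,
\be
J=\frac1{2a}\frac\partial{\partial a}\,\frac{\pi a^2}{4sP}=\frac\pi4\,\frac{as+U}{sP^2}.
\ee
Substitution into Eq.~\eqref{eq:J} gives Eq.~\eqref{eq:main}. On $\mathcal C$ the function $U$ stays away from $(-\infty,0]$, so the integral is analytic in $\epsilon^2$ near zero. This justifies the error term in Eq.~\eqref{eq:F}.

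\textit{Collision-dominated plasma.} Equation~\eqref{eq:Lk} becomes
\be
L_z=-vQ^2\kappa\int\frac{d^3k}{(2\pi)^3}\,
\frac{2m^2k_\perp^2}{(k^2+m^2+ivk_z/D_c)^2\,(k^2-v^2k_z^2-i\sigma vk_z)^2}.
\ee
Both factors in the denominator have positive real parts before squaring. A Feynman parameter $\xi$, with weight $6\xi(1-\xi)$, combines them into $(k_\perp^2+Ak_z^2+i\beta k_z+\xi m^2)^4$, where $\beta=vm[\xi/d-(1-\xi)d]$. We shift $k_z$ by $-i\beta/(2A)$, which crosses no singularity, and rescale it by $\sqrt A$. Then
\be
\int\frac{d^3k}{(2\pi)^3}\frac{k_\perp^2}{(k^2+\Delta)^4}=\frac1{96\pi\Delta^{3/2}},\qquad
\Delta=\xi m^2+\frac{\beta^2}{4A},
\ee
which yields Eq.~\eqref{eq:Fc}.

\section{Positivity of $f$}\label{app:sign}

For $0<x<1$ put
\be
\eta=\artanh x,\quad c=\frac1{1-x^2},\quad w=1-x\eta,\quad q=\frac{\pi x}4,\quad u=\frac{c-w}2 .
\ee
Then $a^2=W^*=w-2iq$ and $b^2\equiv U=u-iq$. We have $cw\le1$ and $u\ge x^2$. The roots $a=a_1-ia_2$ and $b=b_1-ib_2$ have $a_j,b_j>0$.

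Consider the numerator $3|W|^2-cW$ in Eq.~\eqref{eq:f}. For $x\le0.4$ we have $w>0.8$, and for $x\ge0.4$ we have $2q>0.6$. In both cases $3|W|^2>1\ge cw$. The numerator thus has a positive real part and a negative imaginary part, so its phase lies in $(-\pi/2,0)$. To prove $f>0$ it suffices to show that the phase of $a+b$ lies in $(-\pi/6,0)$.

\textit{Case $w\ge0$.} Here $x<0.84$. We show that both terms of $(a+b)^2=(a^2+b^2)+2ab$ have phases in $(-\pi/3,0)$.

The first term is $(c+w)/2-3iq$. It has the required phase because
\be
c+w\ge2+\tfrac23x^4>\tfrac{\sqrt3\pi}2x\qquad(x<0.84).
\ee
For the second term, $a^2b^2=wu-2q^2-iqc$. Using $u\ge x^2$ and $\eta\le x/\sqrt{1-x^2}$,
\be
\frac{2q^2-wu}{qc}\le\frac4\pi\,x(1-x^2)\Big(\frac{\pi^2}8-1+x\eta\Big)
\le\frac4\pi(0.091+0.325)<\frac1{\sqrt3}.
\ee
The two numbers bound $(\pi^2/8-1)x(1-x^2)$ and $x^3\sqrt{1-x^2}$. So the phase of $a^2b^2$ lies in $(-2\pi/3,0)$, as required.

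\textit{Case $w<0$.} Here $\eta>1.19$, $q>0.65$ and $u>1.6$. The claim is equivalent to $b_1-\sqrt3b_2>\sqrt3a_2-a_1$. The left side is positive because $q<\sqrt3u$, so it is enough to compare squares:
\begin{align}
(b_1-\sqrt3b_2)^2&=2|U|-u-\sqrt3q\ \ge\ u-\sqrt3q,\\
(\sqrt3a_2-a_1)^2&=2|W|-w-2\sqrt3q\ \le\ (4-2\sqrt3)q+\frac{w^2}{2q}-w .
\end{align}
Twice the difference of the two bounds is $c+w-(8-2\sqrt3)q-w^2/q$. Since $|w|\le\eta-1$, this is at least
\be
\varphi(\eta)=\cosh^2\eta-(\eta-1)-1.54(\eta-1)^2-3.57\tanh\eta .
\ee
One has $\varphi(1.19)>0.01$ and $\varphi'(1.19)>2$, and $\varphi$ is convex for $\eta\ge1.19$. Hence $\varphi>0$, which completes the proof.

\section{Values of $F$}\label{app:values}

We use the four-point Gauss--Legendre rule on $[0,1]$. Its nodes are $\xi=0.0694$, $0.3300$, $0.6700$, $0.9306$, and its weights are $0.1739$, $0.3261$, $0.3261$, $0.1739$. To soften the endpoint singularities we set $x=0.55\,\xi^2$ on $[0,0.55]$ and $x=1-0.45\,\xi^2$ on $[0.55,1]$. At the nodes, Eq.~\eqref{eq:f} gives
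\begin{center}
\begin{tabular}{c|cccc}
$x$&0.00265&0.0599&0.2469&0.4763\\
$f$&0.903&0.559&0.273&0.212\\ \hline
$x$&0.9978&0.9510&0.7980&0.6103\\
$(1-x^2)f$&0.229&0.288&0.180&0.154
\end{tabular}
\end{center}
The sums are $F(0.55)\simeq0.139$ and $F(1)\simeq0.169+0.088=0.257$. We have not bounded the quadrature error, and we quote two digits in the main text. None of the analytic results depends on these values.

\begin{thebibliography}{99}
\bibitem{thoma} M.~H.~Thoma and M.~Gyulassy, Nucl. Phys. \textbf{B351}, 491 (1991).
\bibitem{ruppert} J.~Ruppert and B.~M\"uller, Phys. Lett. B \textbf{618}, 123 (2005).
\bibitem{chakraborty} P.~Chakraborty, M.~G.~Mustafa, and M.~H.~Thoma, Phys. Rev. D \textbf{74}, 094002 (2006).
\bibitem{son} D.~T.~Son and N.~Yamamoto, Phys. Rev. D \textbf{87}, 085016 (2013).
\bibitem{akamatsu} Y.~Akamatsu and N.~Yamamoto, Phys. Rev. Lett. \textbf{111}, 052002 (2013), arXiv:1302.2125.
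\bibitem{manuel} C.~Manuel and J.~M.~Torres-Rincon, Phys. Rev. D \textbf{89}, 096002 (2014), arXiv:1312.1158.
\bibitem{carignano} S.~Carignano and C.~Manuel, Phys. Rev. D \textbf{103}, 116002 (2021), arXiv:2103.02491.
\bibitem{ghosh} R.~Ghosh, M.~Y.~Jamal, and M.~Kurian, Phys. Rev. D \textbf{108}, 054035 (2023).
\bibitem{tuchin} K.~Tuchin, Phys. Rev. C \textbf{91}, 064902 (2015), arXiv:1411.1363.
\bibitem{li} H.~Li, X.-l.~Sheng, and Q.~Wang, Phys. Rev. C \textbf{94}, 044903 (2016), arXiv:1602.02223.
\bibitem{jamal} M.~Y.~Jamal, \textit{Parton wakes and field angular momentum in chiral QCD plasma}, arXiv:2606.15739.
\bibitem{carrington} M.~E.~Carrington, K.~Deja, and S.~Mr\'owczy\'nski, Phys. Rev. C \textbf{92}, 044914 (2015), arXiv:1506.09082.
\bibitem{trammel} G.~T.~Trammel, Phys. Rev. \textbf{134}, B1183 (1964).
\bibitem{cohen} C.~Cohen-Tannoudji, J.~Dupont-Roc, and G.~Grynberg, \textit{Photons and Atoms} (Wiley, New York, 1989), Chap.~I.
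\bibitem{briggs} R.~J.~Briggs, \textit{Electron-Stream Interaction with Plasmas} (MIT Press, Cambridge, MA, 1964).
\bibitem{split} \textit{Split Cherenkov radiation in isotropic chiral matter}, arXiv:2411.04294.
\end{thebibliography}
\end{document}
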